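\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title[Inverse scattering for potentials of infinite support]{Inverse scattering at a fixed energy on the square lattice for potentials of infinite support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider discrete Schr\"odinger operators on $\Z^d$, $d\geq2$, whose potentials decay exponentially or, more generally, at a quasi-analytic rate such as $e^{-|n|/\log|n|}$. We prove that the scattering matrix at a single energy determines the potential. No smallness is assumed. The energy may be any interior point of the band, thresholds included, except the band center in dimension two, where the free Green function is infinite.
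\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverse scattering}
Let $d\geq2$, and denote by $e_1,\dots,e_d$ the coordinate vectors of $\Z^d$. We deal with the operator $H=H_0+V$ on $\ell^2(\Z^d)$, where
$$
(H_0f)(n)=\frac d2f(n)-\frac14\sum_{j=1}^d\big(f(n+e_j)+f(n-e_j)\big)
$$
and $V$ is the multiplication by a function $V(n)$. By a {\it weight} we mean a function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(r)/r$ is non-increasing and $\omega(r)/\sqrt r$ is non-decreasing. We put $\omega(0)=0$. Our hypothesis is the following.

\medskip\noindent
{\bf (A)} {\it $V$ is real and $|V(n)|\leq Ce^{-\omega(|n|)}$, where $\omega$ is a weight with}
\begin{equation}\label{QA}
\int_1^\infty\frac{\omega(r)}{r^2}\,dr=\infty .
\end{equation}

\medskip\noindent
Examples are $\omega(r)=ar$ and $\omega(r)=ar/\log(e^2+r)$, with $a>0$ arbitrarily small.

The plane wave $\psi_x(n)=e^{in\cdot x}$, $x\in\T^d=\R^d/(2\pi\Z)^d$, satisfies $H_0\psi_x=h(x)\psi_x$ with $h(x)=\frac12(d-\sum_j\cos x_j)$. Thus $H_0$ has spectrum $[0,d]$, and its thresholds are $0,1,\dots,d$. We take the energy $\lambda$ from
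$$
J_d=\begin{cases}(0,1)\cup(1,2), & d=2,\\ (0,d), & d\geq3.\end{cases}
$$
For such $\lambda$ the free Green function
\begin{equation}\label{G0}
G_0(n)=\lim_{\epsilon\downarrow0}\,(2\pi)^{-d}\int_{\T^d}\frac{e^{in\cdot x}}{h(x)-\lambda-i\epsilon}\,dx
\end{equation}
exists and is bounded (Lemma \ref{Green}). In the omitted case $d=2$, $\lambda=1$, it diverges at $n=0$. The Fermi surface $M_\lambda=\{x\in\T^d\,;\,h(x)=\lambda\}$ carries the finite measure $dM_\lambda/|\nabla h|$, where $dM_\lambda$ is the surface measure. Regard $G_0$ as a convolution operator. If $1+VG_0$ is invertible on $\ell^1(\Z^d)$, the {\it S-matrix} is the operator $\mathcal S(\lambda)=1-2\pi iA(\lambda)$ on $L^2(M_\lambda)$, where $A(\lambda)$ has the continuous kernel
\begin{equation}\label{Amp}
A(\lambda;x,x')=(2\pi)^{-d}\sum_ne^{-in\cdot x}\big((1+VG_0)^{-1}V\psi_{x'}\big)(n),\quad x,x'\in M_\lambda.
\end{equation}
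For $\lambda\notin\Z$ this is the usual stationary formula for the fibers of the scattering operator (cf.\ \cite{IK,IM}). We take it as the definition for all $\lambda\in J_d$.

The problem is whether $\mathcal S(\lambda)$ determines $V$. For finitely supported $V$, Isozaki and Korotyaev \cite{IK} recovered $V$ from the S-matrices at all energies. Isozaki and Morioka \cite{IM} showed that one energy is enough, provided it lies in $(0,1)\cup(1,2)$ for $d=2$ and in $(0,1/2)\cup(d-1/2,d)$ for $d\geq3$. Ando, Isozaki and Morioka \cite{AIM18} removed the convexity condition on $M_\lambda$ behind this restriction, and treated non-threshold energies on a large class of lattices. Both fixed energy results pass through the Dirichlet-Neumann map of a finite domain containing the perturbation, so the finiteness of the support is essential to them.

For $-\Delta+V$ on $\R^d$, $d\geq3$, one energy determines an exponentially decaying potential (Novikov \cite{No94}, Eskin-Ralston \cite{ER}, Uhlmann-Vasy \cite{UV}). In the plane this was proved for small exponentially decaying potentials by Novikov \cite{No92}, and for potentials decaying faster than every Gaussian by Guillarmou-Salo-Tzou \cite{GST}. Grinevich and Novikov \cite{GN} showed that it fails in the Schwartz class on $\R^2$.

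\subsection{Main result}

\begin{theorem}\label{Main}
Let $d\geq2$ and $\lambda\in J_d$. \\
(1) If $V$ satisfies (A), then $1+VG_0$ is invertible on $\ell^1(\Z^d)$, so that $\mathcal S(\lambda)$ is defined. Moreover, $\lambda$ is not an eigenvalue of $H$. \\
(2) If $V_1$, $V_2$ satisfy (A) with a common weight and have the same S-matrix at the energy $\lambda$, then $V_1=V_2$.
\end{theorem}

To our knowledge, (2) is the first fixed energy uniqueness theorem on the lattice for potentials of infinite support, and at the thresholds it is new even for finite support. Condition (\ref{QA}) is exactly what the linearized problem requires.

\begin{prop}\label{Born}
Let $\lambda\in(0,d)$, $\lambda\neq d/2$, and let $\omega$ be a weight. There is a real $V\neq0$ such that $|V(n)|\leq Ce^{-\omega(|n|)}$ and the Born amplitude $\sum_nV(n)e^{in\cdot(x'-x)}$ vanishes on $M_\lambda\times M_\lambda$ if and only if (\ref{QA}) fails.
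\end{prop}

We do not know whether uniqueness for the full S-matrix breaks down when (\ref{QA}) fails. Also, unlike \cite{IM}, we do not give a reconstruction procedure.

\subsection{The plan of the proof}
Proposition \ref{Born} is proved in \S2. In \S3 we study the complex Fermi surface. In \S4 we construct Green functions $G_\eta$ of size $e^{-\eta\cdot n}$, $\eta\in\R^d$, any two of which differ by a superposition of complex plane waves. We want to carry the equality of the scattering data from $\eta=0$ to large $\eta$. There are two obstacles: $1+VG_\eta$ need not be invertible, and under (A) the amplitude need not be analytic.

Both are dealt with in \S5. For the first, we compare the determinants $\det(1+V_jG)$ over a family of Green functions $G$, so that no inverse is needed. For the second, we cut the potentials off at $|n|=R$. The three circles theorem then lets us advance by a distance of order $\omega(R)/R$, at the price of decreasing $R$. By (\ref{QA}), such steps add up to any prescribed distance.

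For $d\geq3$, the limit $\eta\to\infty$ gives $V_1=V_2$ (\S6). For $d=2$ it gives only sums of $V_1-V_2$ along lines. In \S7 we build from the two potentials an almost closed discrete $1$-form on the $\eta$-plane, and read off $V_1-V_2$ from its sum along the boundary of a large square.

\subsection{Remarks on the literature}
The $G_\eta$ are lattice versions of the Green functions of Faddeev \cite{Fa}. Fredholm determinants of Faddeev's equation were studied by Khenkin and Novikov \cite{KN}, and \S6 is a form of the complex Born approximation used in \cite{KN,No94,ER,UV}. The argument in \S7 is related to the planar $\overline\partial$-method \cite{No92,GN}. For another treatment of the points where $1+VG_\eta$ is not invertible, with compactly supported potentials on $\R^2$, see \cite{LNV}. Deriving quasi-analyticity from analytic approximations on a sequence of scales is a classical idea of Bernstein and Beurling (see \cite{Ko}).

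The absence of embedded eigenvalues is already known for exponentially decaying potentials, by Ando-Isozaki-Morioka \cite{AIM24}, and for all short-range potentials when $d=2$, $\lambda\in J_2$, by Ganguly-Liu \cite{GL}. We do not use these results.

\subsection{Notation}
We put $\one=(1,\dots,1)$ and $\Omega_R=\{n\in\Z^d\,;\,|n|\leq R\}$, where $|\cdot|$ is the Euclidean norm. Distances on $\C^d/(2\pi\Z)^d$ refer to the flat metric, and $\psi_\zeta(n)=e^{in\cdot\zeta}$ also for complex $\zeta$. The pairing $\langle g,f\rangle=\sum_ng(n)f(n)$ is bilinear, and $f\otimes g$ is the kernel $f(n)g(m)$. A Green function $G(n)$ is identified with the kernel $G(n-m)$. For $Q\in\ell^1(\Z^d)$ we write $\widetilde Q(x)=\sum_nQ(n)e^{in\cdot x}$. The letters $C$, $c$ stand for positive constants which may change from line to line.

\section{Weights and the Born approximation}

\subsection{Quasi-analyticity}
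A weight is continuous, strictly increasing and subadditive, and $\omega(r)\geq\omega(1)\sqrt r$ for $r\geq1$. In particular $\sum_ne^{-c\omega(|n|)}<\infty$ for every $c>0$.

\begin{lemma}\label{DC}
Assume (\ref{QA}) and $|Q(n)|\leq Ce^{-c\omega(|n|)}$. If $\widetilde Q$ vanishes to infinite order at a point of $\T^d$, then $Q=0$.
\end{lemma}

Proof. Multiplying $\omega$ by a constant, we may take $c=2$. Define $r_k$ by $\omega(r_k)=2k$, $k\geq1$. For $r\geq r_k$ we have $\omega(r)\geq2k\sqrt{r/r_k}\geq k\log(r/r_k)$. Hence $r^ke^{-\omega(r)}\leq r_k^k$ for all $r$, and the $k$-th derivative of $\widetilde Q$ along any line is bounded by $Cr_k^k$. The sequence $r_k$ increases, and
$$
\sum_k\frac1{r_k}=\int_0^\infty\frac{\lfloor\omega(r)/2\rfloor}{r^2}\,dr=\infty .
$$
By the Denjoy-Carleman theorem (\cite{Ho}, Theorem 1.3.8), a function on $\R$ with such bounds and with a zero of infinite order vanishes identically. \qed

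\subsection{Proof of Proposition \ref{Born}}
Take $x=a\one\in M_\lambda$ with $0<a<\pi$. The normals of $M_\lambda$ at $x$ and at $x-2ae_1$ are not parallel, so $M_\lambda-M_\lambda$ has an interior point. Under (\ref{QA}), Lemma \ref{DC} then shows that the Born amplitude vanishes only for $V=0$.

Suppose the integral in (\ref{QA}) converges. By Ingham's theorem \cite{In}, which applies since $\omega(r)/r$ is non-increasing, there is a continuous $\phi\neq0$ on $\R$, supported in an arbitrarily small interval, whose Fourier transform satisfies $|\widehat\phi(r)|\leq Ce^{-\omega(|r|)}$. Then $V(n)=(-1)^{\one\cdot n}\prod_j|\widehat\phi(n_j)|^2$ is real and non-zero, has the required decay, and $\widetilde V$ is supported near $\pi\one$. Since $h(x+\pi\one)=d-h(x)$ and $\lambda\neq d/2$, the compact set $M_\lambda-M_\lambda$ does not contain $\pi\one$. \qed

\subsection{Normalization}
From now on $\lambda\in J_d$ is fixed and (\ref{QA}) holds. Replacing $\omega$ by $\omega/4$, we assume that all potentials satisfy
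\begin{equation}\label{decay}
|V(n)|\leq Ce^{-4\omega(|n|)}.
\end{equation}
The antilinear map $f(n)\mapsto(-1)^{\one\cdot n}\overline{f(n)}$ sends $\psi_x$ to $\psi_{\pi\one-x}$, and conjugates $G_0$ at the energy $\lambda$ to $-G_0$ at the energy $d-\lambda$. So the problems for $(V,\lambda)$ and $(-V,d-\lambda)$ are equivalent, and we assume
$$
E:=d-2\lambda\geq0 .
$$

\section{Complex Fermi surface}

\subsection{Fibers}
Let $p(\zeta)=h(\zeta)-\lambda=\frac12(E-\sum_j\cos\zeta_j)$ and $Z(\zeta)=\sum_je^{i\zeta_j}$. We put
\begin{gather*}
F=\{\zeta\in\C^d/(2\pi\Z)^d\,;\,p(\zeta)=0\},\qquad F_\eta=\{\zeta\in F\,;\,\im\zeta=\eta\},\\
F_\eta^\rho=\{\zeta\in F\,;\,\dist(\zeta,F_\eta)\leq\rho\}.
\end{gather*}
Thus $F_0=M_\lambda$, and $F_\eta^\rho$ is empty if $F_\eta$ is. The parameter $\eta$ will range over
$$
\Sigma_L=\begin{cases}\{t\one\,;\,0\leq t\leq L\}, & d\geq3,\\ \{(t+s,t-s)\,;\,|t|,|s|\leq L\}, & d=2,\end{cases}
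$$
where $L>0$. For $d\geq3$ we set $s=0$. An {\it outward segment} is a segment $u\mapsto\eta(u)$ in $\Sigma_L$ along which one of $t,s$ is constant and the absolute value of the other increases. An {\it outward path} consists of at most two successive outward segments. Every point of $\Sigma_L$ is reached from $0$ by an outward path.

For $d=2$ we write $\zeta=(z+w,z-w)$. Then $(z,w)$ is determined modulo the lattice generated by $(\pi,\pm\pi)$, and
$$
p=b-\cos z\cos w,\quad b=1-\lambda\in(0,1),\quad t=\im z,\quad s=\im w .
$$

\begin{lemma}\label{Fiber}
(1) For $t>0$, $F_{t\one}=\{x+it\one\,;\,x\in\T^d,\ Z(x)=E/\cosh t\}$. Moreover, $F_0\supset\{x\in\T^d\,;\,Z(x)=E\}$. \\
(2) Let $d=2$ and $\eta\neq0$. If $|\sinh t\sinh s|>b$, then $F_\eta$ is empty. Otherwise $F_\eta=\{\zeta,-\overline\zeta\}$ for some $\zeta$.
\end{lemma}

Proof. (1) follows from $\sum_j\cos(x_j+it)=\cosh t\,\re Z(x)-i\sinh t\,\im Z(x)$.

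For (2), let first $ts\neq0$. The cosine maps the circle $\R/2\pi\Z+it$ bijectively onto an ellipse $\{\varrho_t(\phi)e^{i\phi}\}$. Here $\varrho_t(\phi)$ is a strictly decreasing function of $\sin^2\phi$, which goes from $\cosh t$ to $|\sinh t|$. The equation $p=0$ means that $\cos z$ and $\cos w$ have arguments $\phi$ and $-\phi$, and that $\varrho_t(\phi)\varrho_s(\phi)=b$. As $\cosh t\cosh s>b$, it is solvable if and only if $|\sinh t\sinh s|\leq b$, and then it determines $\sin^2\phi$. The change $\phi\to\phi+\pi$ leaves $\zeta$ fixed, and $\phi\to-\phi$ gives $-\overline\zeta$.

If $s=0$ and $t\neq0$, then $\cos z$ must be real. We may take $z=it$, and then $\cos w=b/\cosh t$ has two solutions $\pm w$. The case $t=0$, $s\neq0$ is symmetric. \qed

\begin{lemma}\label{Length}
On each outward segment in $\Sigma_L$ there is a continuous non-decreasing function $\tau$, with total increment bounded by a constant depending only on $L$, such that
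$$
F_{\eta(u')}\subset F_{\eta(u)}^{\,\tau(u')-\tau(u)},\quad u\leq u'.
$$
\end{lemma}

Proof. Let $d\geq3$. If $E=0$, take $\tau(t)=\sqrt d\,t$. Suppose $E>0$. At a real point where $Z=|Z|e^{i\alpha}\neq0$, we have
\begin{equation}\label{gradZ}
|Z|=\sum_j\cos(x_j-\alpha),\qquad\partial_j|Z|=-\sin(x_j-\alpha).
\end{equation}
Hence $\big|\nabla|Z|\big|^2\geq\sum_j(1-|\cos(x_j-\alpha)|)\geq\dist(|Z|,\Z)$. We claim that if $0<r'<r\leq E$ and $|Z(x')|=r'$, there is $x\in\T^d$ with
$$
|Z(x)|=r,\qquad|x-x'|\leq\int_{r'}^r\dist(a,\Z)^{-1/2}\,da .
$$
It is enough to prove this when $(r',r)$ contains no integer. The function $|Z(x)|$ dominates $\sum_j\cos(x_j-\arg Z(x'))$, with equality at $x'$, and the latter function has no local maximum of value less than $d$. So $x'$ is a limit of points where $r'<|Z|<r$. From these points we follow the vector field $\nabla|Z|/\big|\nabla|Z|\big|^2$ up to levels tending to $r$. A limit of the end points has the claimed properties.

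Now let $0\leq t<t'\leq L$, $r=E/\cosh t$ and $Z(x')=r'=E/\cosh t'$. Take $x$ as above and write $Z(x)=re^{i\alpha}$, $|\alpha|\leq\pi$. Since $|re^{i\alpha}-r'|\leq\sqrt d\,|x-x'|$ and $r'\geq E/\cosh L$, we have $|\alpha|\leq C_L|x-x'|$. Also $Z(x-\alpha\one)=r$. By Lemma \ref{Fiber} (1), we can therefore take
$$
\tau(t)=\sqrt d\,t+C_L\int_{E/\cosh t}^E\dist(a,\Z)^{-1/2}\,da .
$$

Let $d=2$. By symmetry we assume that $s$ is constant on the segment, which starts at $u=u_0$. Let $\tau(u)$ be the length (one-dimensional Hausdorff measure) of $\bigcup_{u_0<u''\leq u}F_{\eta(u'')}$. On $F$ we have
$$
\sin z\cos w\,dz+\cos z\sin w\,dw=0,\qquad(\sin z\cos w)^2=\cos^2w-b^2 .
$$
So $|dz|\leq C_L|\cos^2w-b^2|^{-1/2}|dw|$, and to each $w$ there correspond at most two $z$ modulo $2\pi$. The zeros of $\cos^2w-b^2$ are simple, hence $\tau\leq C_L$. Since the fibers are finite, $\tau$ is continuous.

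Take $u<u'$ and $\zeta'\in F_{\eta(u')}$. By Lemma \ref{Fiber} (2), the fibers over $[u,u']$ are non-empty, and $f=\dist(\cdot,F_{\eta(u)})$ is constant on each of them. By compactness this constant depends continuously on the fiber. So the $1$-Lipschitz function $f$ maps $\bigcup_{u<u''\leq u'}F_{\eta(u'')}$ onto a set containing $(0,f(\zeta'))$. This gives $f(\zeta')\leq\tau(u')-\tau(u)$. \qed

\subsection{Analytic discs}
Let ${\bf D}=\{\mu\in\C\,;\,|\mu|<2\}$.

\begin{lemma}\label{Disc}
There are $\rho_0>0$ and $\kappa\geq1$, depending on $L$, such that the following holds for $\eta\in\Sigma_L$, $\zeta_0\in F_\eta$ and $\zeta\in F$ with $|\zeta-\zeta_0|\leq\rho_0$. \\
(1) There is a holomorphic $\gamma:{\bf D}\to F$ with $\gamma(0)=\zeta_0$, $\gamma(1)=\zeta$ and $|\gamma(\mu)-\zeta_0|\leq\kappa|\mu||\zeta-\zeta_0|$. \\
(2) If $\eta=0$, there is a holomorphic $\gamma:{\bf D}\to F$ with $\gamma((-2,2))\subset M_\lambda$, $\gamma(i)=\zeta$ and $|\gamma(\mu)-\zeta_0|\leq2\kappa|\zeta-\zeta_0|$.
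\end{lemma}

Proof. By Schwarz's lemma, a bound $|\gamma-\zeta_0|\leq C|\zeta-\zeta_0|$ suffices in both cases. By compactness, we may work near one point of $F$. Near a point where $\nabla p\neq0$, take a holomorphic chart of $F$. If the point is real, choose the chart so that $M_\lambda$ corresponds to $\R^{d-1}$. If $v_0,v$ are the coordinates of $\zeta_0,\zeta$, we use $v_0+\mu(v-v_0)$ for (1) and $\re v+\mu\im v$ for (2).

A point of $F$ with $\nabla p=0$ belongs to $\{0,\pi\}^d$. It occurs only if $\lambda\in\Z$, hence only if $d\geq3$. Near such a point $x^*$, the coordinates $v_j=\sin((\zeta_j-x_j^*)/2)$ turn $F$ into the cone $\mathcal C=\{\sum_j\epsilon_jv_j^2=0\}$, where $\epsilon_j=\pm1$ and both signs occur. Let $v_0,v\in\mathcal C$ correspond to $\zeta_0,\zeta$. If $|v-v_0|<c|v_0|$ with $c$ small, a dilation reduces us to $|v_0|=1$, where $\mathcal C$ is regular and the preceding construction applies.

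Otherwise $|v_0|+|v|\leq C|v-v_0|$. Multiplying by $i$ the coordinates with $\epsilon_j=-1$ transforms $\mathcal C$ unitarily into the set of vectors $r(a+ia')$, with $r\geq0$ and $a,a'\in\R^d$ orthonormal. For $d\geq3$, $SO(d)$ is transitive on orthonormal pairs. Hence, fixing a real unit vector $v_*\in\mathcal C$, we can write
$$
v_0=|v_0|e^{X_0}v_*,\qquad v=|v|e^Xv_*,\qquad\|X_0\|,\|X\|\leq\pi,
$$
where $X_0,X$ lie in the complex Lie algebra of the form $\sum_j\epsilon_jv_j^2$. This algebra also contains the entrywise real and imaginary parts of $X$. We take
$$
\big(|v_0|+\mu(|v|-|v_0|)\big)e^{X_0+\mu(X-X_0)}v_*\quad\text{for (1)},\qquad|v|e^{\re X+\mu\im X}v_*\quad\text{for (2)}.
$$
Both are bounded on ${\bf D}$ by $C(|v_0|+|v|)$. \qed

\section{Faddeev's Green functions}

\subsection{Construction}
Write $\eta=\eta^0+t\one$, where $\eta^0=0$ for $d\geq3$ and $\eta^0=(s,-s)$ for $d=2$. Let $dy$ be the Haar measure of total mass $1$ on $Y=\T^d+i\eta^0$. For $y\in Y$ put
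$$
q_y(\mu)=p(y+\mu\one)=\frac E2-\frac14\big(Z(y)e^{i\mu}+Z(-y)e^{-i\mu}\big),\qquad\Delta(y)=E^2-Z(y)Z(-y).
$$
For almost all $y$ we have $Z(y)Z(-y)\Delta(y)\neq0$. Then $|q_y(\mu)|\to\infty$ as $|\im\mu|\to\infty$, the function $q_y$ has exactly two zeros modulo $2\pi$, and at these zeros
\begin{equation}\label{qprime}
|q_y'(\mu)|=\tfrac12|\Delta(y)|^{1/2}.
\end{equation}

\begin{lemma}\label{Integrable}
$\int_Y|\Delta(y)|^{-1/2}dy\leq Ce^{-|s|}$.
\end{lemma}

Proof. For $d=2$, $\Delta=4(b^2-\cos^2w)$ with $w=(y_1-y_2)/2$, $\im w=s$. The zeros in $w$ are simple and $|\cos w|\geq|\sinh s|$, which gives the bound.

Let $d\geq3$, so that $\Delta=E^2-|Z|^2$. Suppose $E>0$. Only the critical points of $|Z|$ on the level $E$ need attention. By (\ref{gradZ}), the Hessian at such a point is $(-\epsilon_j\delta_{jk}+\epsilon_j\epsilon_k/E)$ with $\epsilon_j=\cos(x_j-\alpha)=\pm1$. Its rank is at least $d-1\geq2$. By the Morse lemma with parameters, $|Z|-E=\pm u_1^2\pm u_2^2+f(u_3,\dots,u_d)$ in suitable local coordinates. The integral of $|\pm u_1^2\pm u_2^2+a|^{-1/2}$ over a bounded set in $\R^2$ is bounded uniformly in $a\in\R$, so the assertion follows.

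If $E=0$, write $Z=e^{iy_1}+Z'$. Then $\int|Z|^{-1}dy_1\leq C\big(1+\big|\log|1-|Z'|^2|\big|\big)$. This is integrable, since $1-|Z'|^2$ is a non-zero trigonometric polynomial. \qed

\medskip
For $\eta\neq0$ we define
\begin{equation}\label{Geta}
G_\eta(n)=\int_YI_y(t,n)\,dy,\qquad I_y(t,n)=\frac1{2\pi}\int_{it}^{it+2\pi}\frac{\psi_{y+\mu\one}(n)}{q_y(\mu)}\,d\mu .
\end{equation}
By Lemma \ref{Fiber}, for almost all $y$ no zero of $q_y$ lies on the contour. The convergence of the outer integral is shown in Lemma \ref{Green}.

For $d=2$ the double integral converges absolutely. Indeed, $x\mapsto p(x+i\eta)$ is real analytic, has finitely many zeros, and has non-zero gradient there. Near a zero we can take its real or imaginary part as the first of two analytic coordinates $u_1,u_2$. Then $|p|\geq c(|u_1|+|u_2|^k)$ for some $k$, so $1/p$ is integrable. Therefore
\begin{equation}\label{Geta2}
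G_\eta(n)=(2\pi)^{-2}\int_{\T^2}\frac{\psi_{x+i\eta}(n)}{p(x+i\eta)}\,dx,\qquad(H_0-\lambda)G_\eta=\delta_0\qquad(d=2).
\end{equation}
In particular, for $d=2$ the family $G_\eta$ respects the symmetries $\zeta\to-\zeta$ and $\zeta_2\to-\zeta_2$ of $p$. The second one exchanges $t$ and $s$.

\subsection{Dependence on $\eta$}
For $X\subset F$ and $B\geq0$, let $\mathcal K(X,B)$ be the closure, under pointwise convergence of kernels, of the set of finite sums
\begin{equation}\label{finitesum}
\sum_kc_k\,\psi_{\zeta^{(k)}}\otimes\psi_{-\xi^{(k)}},\qquad\zeta^{(k)},\xi^{(k)}\in X,\quad\sum_k|c_k|\leq B .
\end{equation}
We put $\mathcal K(\emptyset,B)=\{0\}$. If $X$ is compact, $\mathcal K(X,B)$ contains the integral of $\psi_\zeta(n-m)$ against any complex measure on $X$ of total variation at most $B$.

\begin{lemma}\label{Green}
(1) The limit (\ref{G0}) exists, with a bound uniform in $n$ and $\epsilon$. \\
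(2) Let $\|G_\eta\|_*=\sup_ne^{\eta\cdot n}|G_\eta(n)|$. Then $\|G_\eta\|_*\leq C$, and $\|G_{t\one}\|_*\to0$ as $t\to\infty$. For $d=2$, $\|G_\eta\|_*\leq Ce^{-\max(|t|,|s|)}$. \\
(3) On each outward segment there is a non-decreasing function $\beta$ such that
$$
G_{\eta(u')}-G_{\eta(u)}\in\mathcal K\Big(\bigcup_{u\leq u''\leq u'}F_{\eta(u'')},\ \beta(u')-\beta(u)\Big),\quad u\leq u'.
$$
Its total increment is at most $Ce^{-|s|}$ if $s$ is constant on the segment, and at most $Ce^{-|t|}$ if $t$ is. The constants do not depend on $L$.
\end{lemma}

Proof. For $t<t'$ the residue theorem gives
\begin{equation}\label{residue}
I_y(t,n)-I_y(t',n)=i\sum_{q_y(\mu)=0,\ t<\im\mu<t'}\frac{\psi_{y+\mu\one}(n)}{q_y'(\mu)} .
\end{equation}
Move the contour to $+i\infty$ if $\one\cdot n\geq0$, and to $-i\infty$ otherwise. By (\ref{qprime}),
\begin{equation}\label{Ibound}
e^{\eta\cdot n}|I_y(t,n)|\leq4|\Delta(y)|^{-1/2}.
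\end{equation}
The left side is also bounded by $\max_{\im\mu=t}|q_y(\mu)|^{-1}$, which tends to $0$ as $t\to\infty$. Lemma \ref{Integrable}, dominated convergence and, for $d=2$, the symmetry between $t$ and $s$ give (2) for $\eta\neq0$.

Next let $\eta^0=0$, and replace $\lambda$ by $\lambda+i\epsilon$, that is, $E$ by $E-2i\epsilon$. The expression under the limit in (\ref{G0}) is then (\ref{Geta}) with $t=0$. Since $|(E-2i\epsilon)^2-|Z|^2|\geq|\Delta|$, the bound (\ref{Ibound}) persists. The equation $|Z|\cos(\mu+\arg Z)=E-2i\epsilon$ has exactly one root with $\im\mu>0$ modulo $2\pi$. As $\epsilon\downarrow0$, this root tends to a zero $\mu_0(y)$ of $q_y$ with $\im\mu_0(y)\geq0$. By (\ref{residue}) and dominated convergence we obtain (1), together with
$$
G_0(n)-G_{t\one}(n)=i\int_{\{\im\mu_0(y)<t\}}\frac{\psi_{y+\mu_0(y)\one}(n)}{q_y'(\mu_0(y))}\,dy,\quad t>0 .
$$
By this formula and (\ref{residue}), on a segment with $s$ constant and $t\geq0$, (3) holds with
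$$
\beta(t)=2\int_Y|\Delta(y)|^{-1/2}\,\#\{\mu\bmod2\pi\,;\,q_y(\mu)=0,\ 0\leq\im\mu<t\}\,dy .
$$
The other segments occur only for $d=2$, and are reduced to these by symmetry. \qed

\medskip
We shall work with the following families of Green functions:
$$
\mathcal G(\eta,\rho,B)=G_\eta+\mathcal K(F_\eta^\rho,B).
$$
By Lemmas \ref{Length} and \ref{Green}, each outward path in $\Sigma_L$ carries non-decreasing functions $\tau,\beta$, with $\tau$ continuous, such that for $u\leq u'$
\begin{equation}\label{inclusion}
\mathcal G(\eta(u'),\rho,B)\subset\mathcal G\big(\eta(u),\ \rho+\tau(u')-\tau(u),\ B+\beta(u')-\beta(u)\big).
\end{equation}
We fix $\ell=\ell(L)$ and $B_*$ such that the total increments of $\tau$ and $\beta$ on each outward segment are at most $\ell/2$ and $B_*/2$.

\section{Fredholm determinants and S-matrices}

\subsection{Basic estimates}
For a kernel $G$ and $1\leq R\leq\infty$, put
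$$
D_V^R(G)=\sum_{S\subset\Omega_R,\ \#S<\infty}\ \Big(\prod_{n\in S}V(n)\Big)\det\big(G(n,m)\big)_{n,m\in S},
$$
where the empty set contributes $1$. For $R<\infty$ this is the determinant of the matrix $1+VG$ indexed by $\Omega_R$. It does not change when $G(n,m)$ is multiplied by $e^{\eta\cdot(n-m)}$.

\begin{lemma}\label{Det}
Suppose that for some $\eta\in\R^d$
\begin{equation}\label{kernelbound}
|G(n,m)|\leq Be^{-\eta\cdot(n-m)+\omega(|n|)+\omega(|m|)},\quad n,m\in\Omega_R .
\end{equation}
Then, with constants independent of $\eta$, $R$, $R'$,
$$
|D_V^R(G)|\leq C_B,\qquad|D_V^R(G)-D_V^{R'}(G)|\leq C_Be^{-\omega(R')}\quad(R'<R).
$$
If $B\leq1$, then $|D_V^R(G)-1|\leq CB$.
\end{lemma}

Proof. Let $a_n=B|V(n)|e^{2\omega(|n|)}$. By (\ref{decay}), $a=\sum_na_n\leq CB$ and $a'=\sum_{|n|>R'}a_n\leq CBe^{-\omega(R')}$. By Hadamard's inequality, a term with $\#S=k$ is bounded by $k^{k/2}\prod_{n\in S}a_n$. The sum of these terms is at most $k^{k/2}a^k/k!$. The sum of those with $S\not\subset\Omega_{R'}$ is at most $k^{k/2}a'a^{k-1}/(k-1)!$. Summing over $k\geq1$ proves the lemma. \qed

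\medskip
We use two standard properties of determinants. First, $D_V^R(G)\neq0$ if and only if $1+VG$ is injective on $\ell^1(\Omega_R)$, and then it is invertible. Second, in this case $T_V^R(G)=(1+VG)^{-1}V$ satisfies
\begin{equation}\label{finiterank}
D_V^R\Big(G+\sum_kf_k\otimes g_k\Big)=D_V^R(G)\det\big(\delta_{jk}+\langle g_j,T_V^R(G)f_k\rangle\big)
\end{equation}
for finite sums. For $R<\infty$ this is linear algebra. For $R=\infty$ we use it only for bounded $G,f_k,g_k$. Then $({\rm sgn}\,V)|V|^{1/2}G|V|^{1/2}$ has summable entries, so it is of trace class on $\ell^2$, and $D_V^\infty(G)$ is the associated Fredholm determinant (see \cite{Si}, Chapter 3).

\subsection{Propagation of smallness}
Fix $L$, and enlarge $\kappa$ in Lemma \ref{Disc} so that $\kappa\rho_0\geq\omega(1)$. For $1\leq R<\infty$ put
$$
\rho(R)=\frac{\omega(R)}{6\kappa R}.
$$
Then $3\rho(R)\leq\rho_0$, the function $\rho(R)$ is non-increasing, and $\rho(R)\omega(R)$ is non-decreasing. Since $|n|\omega(R)/R\leq\omega(|n|)$ on $\Omega_R$, every $G\in\mathcal G(\eta,6\kappa\rho(R),B)$ satisfies (\ref{kernelbound}) with $B+C$ in place of $B$.

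Let $V_1,V_2$ satisfy (\ref{decay}), let $c_1,c_2\in\C$, and put
$$
\Phi^R=c_1D_{V_1}^R+c_2D_{V_2}^R,\qquad\mathcal M^R(\eta,\rho,B)=\sup_{G\in\mathcal G(\eta,\rho,B)}|\Phi^R(G)| .
$$
For $R<\infty$, $\Phi^R$ is a polynomial in finitely many entries. So it is enough to take the supremum over those $G$ for which $G-G_\eta$ is a finite sum (\ref{finitesum}).

\begin{prop}\label{Propagation}
There is $\epsilon_0=\epsilon_0(L)\in(0,1/4]$ with the following property. Let $0<\epsilon\leq\epsilon_0$ and $B\geq0$. Let $R'$ be large enough, and then $R$ large enough depending on $R'$. Then, for every outward path in $\Sigma_L$ from $\eta$ to $\eta'$,
$$
\mathcal M^R(\eta,\rho(R),B+B_*)\leq e^{-\epsilon\omega(R)}\quad\Longrightarrow\quad\mathcal M^{R'}(\eta',2\rho(R'),B)\leq e^{-\epsilon\omega(R')} .
$$
\end{prop}

Proof. Choose $N\geq2$ so large that $\theta=1/\log_2(6\kappa N^2)$ satisfies $N\theta\geq2$, and put $\epsilon_0=\theta/2$.

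\smallskip\noindent
{\bf 1st step.} Let $\eta\in\Sigma_L$, $0\leq B'\leq B+B_*$ and $N\leq\omega(r)/\omega(r')\leq N^2$. We show that, if $r'$ exceeds a constant independent of $\eta$, $B'$ and $r$,
\begin{equation}\label{onestep}
\mathcal M^r(\eta,\rho(r),B')\leq e^{-\epsilon\omega(r)}\quad\Longrightarrow\quad\mathcal M^{r'}(\eta,3\rho(r'),B')\leq e^{-\epsilon\omega(r')} .
\end{equation}
Let $G-G_\eta$ be a finite sum (\ref{finitesum}) with points in $F_\eta^{3\rho(r')}$ and $\sum|c_k|\leq B'$. Join each point to a nearest point of $F_\eta$ by the disc $\gamma$ of Lemma \ref{Disc} (1). Replace each point by its $\gamma(\mu)$, with the same $\mu$ for all of them. This gives a holomorphic family
$$
G^\mu\in\mathcal G(\eta,3\kappa|\mu|\rho(r'),B'),\qquad G^1=G .
$$
By Lemma \ref{Det}, $|\Phi^{r'}(G^\mu)|\leq C$ on ${\bf D}$. Since $\rho(r')\leq N^2\rho(r)$, for $|\mu|\leq1/(3\kappa N^2)$ we have $G^\mu\in\mathcal G(\eta,\rho(r),B')$. For these $\mu$, the hypothesis and Lemma \ref{Det} give
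$$
|\Phi^{r'}(G^\mu)|\leq e^{-\epsilon\omega(r)}+Ce^{-\omega(r')}.
$$
By the three circles theorem,
$$
|\Phi^{r'}(G)|\leq C\big(e^{-\epsilon N\theta\omega(r')}+e^{-\theta\omega(r')}\big)\leq2Ce^{-2\epsilon\omega(r')} .
$$
This proves (\ref{onestep}) for large $r'$.

\smallskip\noindent
{\bf 2nd step.} If $\omega(R)\geq N\omega(R')$, we can choose $R=r_0>r_1>\dots>r_k=R'$ with all ratios $\omega(r_{j-1})/\omega(r_j)$ in $[N,N^2]$. Then
$$
\int_{R'}^R\frac{\omega(r)}{r^2}\,dr\leq\sum_{j=1}^k\frac{\omega(r_{j-1})}{r_j}\leq6\kappa N^2\sum_{j=1}^k\rho(r_j).
$$
By (\ref{QA}), $\sum_{j=1}^k\rho(r_j)\geq\ell$ for large $R$. As $\tau$ is continuous, we can then divide the path by points $u_0\leq\dots\leq u_k$ so that $\tau(u_j)-\tau(u_{j-1})\leq\rho(r_j)$. Put $B_j=B+\beta(u_k)-\beta(u_j)$. By (\ref{inclusion}) and (\ref{onestep}) we obtain, successively for $j=1,\dots,k$,
$$
\mathcal M^{r_j}(\eta(u_j),2\rho(r_j),B_j)\leq\mathcal M^{r_j}(\eta(u_{j-1}),3\rho(r_j),B_{j-1})\leq e^{-\epsilon\omega(r_j)} .
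$$
The case $j=k$ is the assertion. \qed

\begin{cor}\label{Small}
Suppose $\Phi^\infty(G_0+K)=0$ for every finite sum $K$ of the form (\ref{finitesum}) with points in $M_\lambda$ and arbitrary coefficients. Then, given $L$ and $B$, we have for all large $R$
$$
\mathcal M^R(\eta,2\rho(R),B)\leq e^{-\epsilon_0\omega(R)},\quad\eta\in\Sigma_L .
$$
In particular, $\Phi^\infty(G_\eta)=0$ for $\eta\in\Sigma_L$.
\end{cor}

Proof. Let $G-G_0$ be a finite sum with points in $F_0^{\rho(R)}$ and $\sum|c_k|\leq B+B_*$. Form $G^\mu$ as above, now with the discs of Lemma \ref{Disc} (2), so that $G^i=G$. Then $|\Phi^R(G^\mu)|\leq C$ on ${\bf D}$. For real $\mu$ the kernel $G^\mu$ is bounded and $\Phi^\infty(G^\mu)=0$, so $|\Phi^R(G^\mu)|\leq Ce^{-\omega(R)}$ by Lemma \ref{Det}. In the upper half of ${\bf D}$, the harmonic measure of $(-2,2)$ at $i$ is $1-\frac4\pi\arctan\frac12>\frac13$. The two constants theorem gives, for all large $R$,
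$$
\mathcal M^R(0,\rho(R),B+B_*)\leq Ce^{-\omega(R)/3}\leq e^{-\epsilon_0\omega(R)} .
$$
Now apply Proposition \ref{Propagation} to the outward paths starting at $0$. \qed

\subsection{Proof of Theorem \ref{Main} (1)}
By Lemmas \ref{Green} and \ref{Det},
\begin{equation}\label{limitone}
D_V^\infty(G_{t\one})\to1,\quad t\to\infty .
\end{equation}
Suppose $f+VG_0f=0$ with $0\neq f\in\ell^1$. Then $\langle\overline f,G_0f\rangle=-\sum_nV(n)|(G_0f)(n)|^2$ is real. By Lemma \ref{Green} (1), this means
$$
\lim_{\epsilon\downarrow0}\int_{\T^d}\frac{\epsilon\,|\langle\psi_{-x},f\rangle|^2}{(h(x)-\lambda)^2+\epsilon^2}\,dx=0 .
$$
So the continuous function $\langle\psi_{-x},f\rangle$ vanishes at the regular points of $M_\lambda$, which are dense in $M_\lambda$. For every $K$ as in Corollary \ref{Small} we get $Kf=0$, and hence $D_V^\infty(G_0+K)=0$. The corollary gives $D_V^\infty(G_{t\one})=0$ for all $t>0$, contrary to (\ref{limitone}). Thus $1+VG_0$ is invertible.

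Let $u\in\ell^2$ and $Hu=\lambda u$. Then $f=-Vu\in\ell^1$, and
$$
(H_0-\lambda-i\epsilon)^{-1}f=u+i\epsilon(H_0-\lambda-i\epsilon)^{-1}u\to u,\quad\epsilon\downarrow0,
$$
because $H_0$ has no eigenvalues. So $u=G_0f$ and $f+VG_0f=0$, whence $u=0$. \qed

\subsection{S-matrix and determinants}
In the rest of the paper, $V_1,V_2$ are as in Theorem \ref{Main} (2). We write $Q=V_1-V_2$, $D_j^R=D_{V_j}^R$ and $T_j^R=T_{V_j}^R$.

\begin{theorem}\label{Equal}
Given $L$ and $B$, we have for all large $R$
$$
|D_1^R(G)-D_2^R(G)|\leq e^{-\epsilon_0\omega(R)},\qquad G\in\mathcal G(\eta,2\rho(R),B),\quad\eta\in\Sigma_L .
$$
\end{theorem}

Proof. By (\ref{Amp}) and continuity, $\langle\psi_{-x},T_j^\infty(G_0)\psi_{x'}\rangle$ is independent of $j$ for all $x,x'\in M_\lambda$. By (\ref{finiterank}), Corollary \ref{Small} applies with $c_1=1/D_1^\infty(G_0)$ and $c_2=-1/D_2^\infty(G_0)$. Hence $c_1D_1^\infty(G_{t\one})+c_2D_2^\infty(G_{t\one})=0$ for all $t>0$, and (\ref{limitone}) gives $c_1=-c_2$. The corollary therefore applies also to $\Phi^R=D_1^R-D_2^R$. \qed

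\section{Uniqueness for $d\geq3$}

\subsection{Amplitudes for large $t$}
Put $g_t(n)=e^{t\one\cdot n}G_{t\one}(n)$, so that $\sup_n|g_t(n)|\to0$ as $t\to\infty$. For large $t$ and all $R\leq\infty$, the operator $T_j^R(g_t)$ is given by the Neumann series $V_j-V_jg_tV_j+\cdots$ on $\Omega_R$. Let
$$
W_t^R=D_1^R(g_t)T_1^R(g_t)-D_2^R(g_t)T_2^R(g_t),
$$
extended by zero outside $\Omega_R\times\Omega_R$. The series and Lemma \ref{Det} show that
\begin{equation}\label{Wbound}
|W_t^R(m,n)|\leq Ce^{-2\omega(|m|)-2\omega(|n|)},\qquad\lim_{t\to\infty}\lim_{R\to\infty}W_t^R(m,n)=Q(n)\delta_{mn}.
\end{equation}
Fix a large $t$ and take $L=t$. Apply Theorem \ref{Equal} to $G_{t\one}$ and to $G_{t\one}+\psi_{\xi+it\one}\otimes\psi_{-\xi'-it\one}$. By (\ref{finiterank}), for large $R$,
\begin{equation}\label{Wsmall}
|\langle\psi_{-\xi'},W_t^R\psi_\xi\rangle|\leq2e^{-\epsilon_0\omega(R)}\quad\text{if}\quad\xi+it\one,\ \xi'+it\one\in F_{t\one}^{2\rho(R)} .
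\end{equation}

\subsection{Complex Born approximation}
The condition $\xi+it\one\in F$ reads
\begin{equation}\label{shifted}
Z(-\xi)-2Ee^{-t}+e^{-2t}Z(\xi)=0 .
\end{equation}
Let $a=(2\pi j/d)_{j=1}^d$, so that $Z(\pm a)=0$. As $d\geq3$, the map $Z:\T^d\to\C$ is a submersion at $\pm a$. So for large $t$ there are real points $a_t^\pm$, tending to $\pm a$, with $Z(a_t^\pm)=E/\cosh t$. By Lemma \ref{Fiber}, $a_t^\pm+it\one\in F_{t\one}$.

By the implicit function theorem, the hypersurface (\ref{shifted}) has holomorphic parametrizations $\xi_t^\pm(v)$, defined on a fixed neighborhood of $0\in\C^{d-1}$, with $\xi_t^\pm(0)=a_t^\pm$. As $t\to\infty$ they converge uniformly to parametrizations $\xi^\pm(v)$ of $\{Z(-\xi)=0\}$ near $\pm a$.

For fixed $t$, (\ref{Wsmall}) holds with $\xi=\xi_t^+(v)$, $\xi'=\xi_t^-(v')$ on a polydisc of radius $c\rho(R)\geq c'/\omega(R)$. By Cauchy's estimates, for every multi-index $\alpha$,
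$$
\lim_{R\to\infty}\sum_{m,n}W_t^R(m,n)\,\partial_{v,v'}^\alpha e^{in\cdot\xi_t^+(v)-im\cdot\xi_t^-(v')}\Big|_{v=v'=0}=0 .
$$
Since $a_t^\pm$ are real, the derivatives here are bounded by $C_\alpha(1+|m|+|n|)^{|\alpha|}$ uniformly in $t$. Letting $t\to\infty$ and using (\ref{Wbound}), we get
$$
\sum_nQ(n)\,\partial_{v,v'}^\alpha e^{in\cdot(\xi^+(v)-\xi^-(v'))}\Big|_{v=v'=0}=0 .
$$
In other words, the formal Taylor series of $\widetilde Q$ at $2a$ vanishes after the substitution of $\xi^+(v)-\xi^-(v')$. The two tangent hyperplanes $\{\xi\,;\,\sum_je^{\mp ia_j}\xi_j=0\}$ are distinct for $d\geq3$. So $(v,v')\mapsto\xi^+(v)-\xi^-(v')$ is a submersion at $0$, and has a local holomorphic right inverse. Hence the Taylor series itself is zero, and $Q=0$ by Lemma \ref{DC}.

\section{Uniqueness for $d=2$}

By Lemmas \ref{Green} and \ref{Det}, for large $L$ we have
\begin{equation}\label{boundarydet}
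|D_j^R(G_\eta)|\geq1/2,\qquad\eta\in\partial\Sigma_L,\quad R\geq1,\quad j=1,2 .
\end{equation}
Fix such an $L$, and put $\epsilon=\epsilon_0(L)/5$. In this section $R$ is large depending on $L$, and products and inverses of kernels are those of matrices indexed by $\Omega_R$.

\subsection{Green functions on a grid}

\begin{lemma}\label{Choice}
For all large $R$ and every $\eta\in\Sigma_L$, there is $X_\eta\in\mathcal G(\eta,\rho(R),B_*)$ such that
$$
|D_j^R(X_\eta)|\geq\tfrac12e^{-\epsilon\omega(R)},\quad j=1,2,
$$
and $X_\eta=G_\eta$ if $\eta\in\partial\Sigma_L$.
\end{lemma}

Proof. On the boundary use (\ref{boundarydet}). For other $\eta$, apply Proposition \ref{Propagation} to $\Phi^R=D_1^R$, $B=0$ and an outward path from $\eta$ to $\partial\Sigma_L$. We fix $R'$ there so large that $e^{-\epsilon\omega(R')}<1/2$. The conclusion of the proposition is then false by (\ref{boundarydet}). So there is $X_\eta\in\mathcal G(\eta,\rho(R),B_*)$ with $|D_1^R(X_\eta)|>e^{-\epsilon\omega(R)}$. The bound for $D_2^R$ follows from Theorem \ref{Equal}. \qed

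\medskip
Let $N_R=\lceil e^{\epsilon\omega(R)/3}\rceil$. Divide the square $|t|,|s|\leq L$ into $4N_R^2$ closed cells of side $\sigma=L/N_R$. Each cell lies in a closed quadrant of the $(t,s)$-plane, and $\sigma$ tends to $0$ faster than any power of $1/R$.

\begin{lemma}\label{Cell}
For large $R$ and each cell $\square$, there is $\eta_\square\in\Sigma_L$ such that $X_\eta\in\mathcal G(\eta_\square,2\rho(R),2B_*)$ for all $\eta\in\square$.
\end{lemma}

Proof. We use \L ojasiewicz's inequality (\cite{BM}, Theorem 6.4): if $f,g$ are continuous subanalytic functions on a compact subanalytic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|\leq C|f|^\alpha$ for some $\alpha\in(0,1]$. In view of Lemma \ref{Fiber} (2), for $\zeta,\zeta'\in F$ with imaginary parts in $\Sigma_L$ it gives
$$
\dist(\zeta,M_\lambda)\leq C|\im\zeta|^\alpha,\qquad|\im\zeta'|\,\dist\big(\zeta,\{\zeta',-\overline{\zeta'}\}\big)\leq C|\im\zeta-\im\zeta'|^\alpha .
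$$
If $\square$ meets $\{|\eta|\leq\sigma^{\alpha/2}\}$, put $\eta_\square=0$. Otherwise let $\eta_\square$ be a point of $\square$, chosen with non-empty fiber if there is such a point. Join $\eta\in\square$ to $\eta_\square$ by two segments parallel to the $t$- and $s$-axes. Each of them is outward in one of its two directions. By the above inequalities, all fibers over these segments lie in $F_{\eta_\square}^{\rho'}$, where $\rho'=C\sigma^{\alpha^2/2}\leq\rho(R)$. Hence $F_\eta^{\rho(R)}\subset F_{\eta_\square}^{2\rho(R)}$, and $G_\eta\in\mathcal G(\eta_\square,\rho(R),B_*)$ by Lemma \ref{Green} (3). \qed

\subsection{An almost closed form}
For two of the kernels $X_\eta$, put
$$
\Gamma(X',X)=(1+X'V_2)^{-1}(X'-X)(1+V_1X)^{-1}.
$$
Orient $\partial\Sigma_L$ so that $s$ increases along the side $t=L$.

\begin{lemma}\label{Stokes}
For fixed $n,m\in\Z^2$,
$$
\lim_{R\to\infty}\sum_I\Gamma(G_{\eta'},G_\eta)(n,m)=0,
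$$
where $I=[\eta,\eta']$ runs over the oriented grid edges of $\partial\Sigma_L$.
\end{lemma}

Proof. The resolvent identity gives
\begin{align*}
(1+V_1X)^{-1}-(1+V_1X')^{-1}&=T_1^R(X')(X'-X)(1+V_1X)^{-1},\\
(1+X''V_2)^{-1}-(1+X'V_2)^{-1}&=-(1+X''V_2)^{-1}(X''-X')T_2^R(X').
\end{align*}
Consequently
\begin{equation}\label{cocycle}
\begin{split}
&\Gamma(X'',X)-\Gamma(X'',X')-\Gamma(X',X)\\
&\quad=(1+X''V_2)^{-1}(X''-X')\big(T_1^R(X')-T_2^R(X')\big)(X'-X)(1+V_1X)^{-1}.
\end{split}
\end{equation}
Let $X,X',X''$ belong to vertices, not necessarily distinct, of one cell $\square$. We estimate the $(n,m)$ entry of (\ref{cocycle}), with constants independent of $R$ and $\square$.

Suppose $|f(\nu)|\leq Ce^{-\eta_\square\cdot\nu+\omega(|\nu|)}$ and $|g(\nu)|\leq Ce^{\eta_\square\cdot\nu+\omega(|\nu|)}$ on $\Omega_R$. By (\ref{finiterank}) and Lemmas \ref{Det}, \ref{Choice}, \ref{Cell},
\begin{equation}\label{Tbound}
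|\langle g,T_j^R(X)f\rangle|=\frac{|D_j^R(X+f\otimes g)-D_j^R(X)|}{|D_j^R(X)|}\leq Ce^{\epsilon\omega(R)},
\end{equation}
and likewise for $X'$, $X''$. Let $\zeta,\xi\in F_{\eta_\square}^{2\rho(R)}$. We may take $f=\psi_\zeta$ or $X(\cdot,m)$, and $g=\psi_{-\xi}$ or $X''(n,\cdot)$. Since $(1+X''V_2)^{-1}=1-X''T_2^R(X'')$ and $(1+V_1X)^{-1}=1-T_1^R(X)X$, we get
\begin{equation}\label{outer}
\big|\big((1+X''V_2)^{-1}\psi_\zeta\big)(n)\big|+\big|\langle\psi_{-\xi},(1+V_1X)^{-1}\delta_m\rangle\big|\leq Ce^{\epsilon\omega(R)} .
\end{equation}
Next put $a_j=\langle\psi_{-\xi},T_j^R(X')\psi_\zeta\rangle$ and $D_j=D_j^R(X')$. By (\ref{finiterank}) and Theorem \ref{Equal} with $B=2B_*+1$, both $D_1-D_2$ and $D_1a_1-D_2a_2$ are $O(e^{-5\epsilon\omega(R)})$. By (\ref{Tbound}) and Lemma \ref{Choice},
\begin{equation}\label{middle}
|a_1-a_2|=\frac{|(D_1a_1-D_2a_2)-(D_1-D_2)a_2|}{|D_1|}\leq Ce^{-3\epsilon\omega(R)} .
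\end{equation}
The differences $X''-X'$ and $X'-X$ lie in $\mathcal K(F_{\eta_\square}^{2\rho(R)},4B_*)$. So (\ref{outer}) and (\ref{middle}) show that the $(n,m)$ entry of (\ref{cocycle}) is $O(e^{-\epsilon\omega(R)})$.

Since $\Gamma(X,X)=0$, the same bound holds for the sum of $\Gamma(X_{\eta'},X_\eta)(n,m)$ around a cell, and for the sum over the two orientations of one edge. Adding over all cells, we find that the sum in the lemma is $O(N_R^2e^{-\epsilon\omega(R)})$, which tends to $0$. \qed

\subsection{Evaluation of the boundary sum}
In this subsection the constants are independent of $L$ as well as of $R$. For a boundary edge $I=[\eta,\eta']$ write $G=G_\eta$, $G'=G_{\eta'}$ and $K=G'-G$. For large $R$ we have $\sigma R\leq1$. Lemma \ref{Green} then gives numbers $\beta_I\geq0$ such that, for $|\nu|\leq3R$,
\begin{equation}\label{edgebound}
|G(\nu)|+|G'(\nu)|\leq Ce^{-L}e^{-\eta\cdot\nu},\qquad|K(\nu)|\leq\beta_Ie^{-\eta\cdot\nu},\qquad\sum_I\beta_I\leq Ce^{-L}.
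\end{equation}
Moreover $K=0$ if all fibers over $I$ are empty. By Lemma \ref{Fiber} (2), for large $L$ we can have $K\neq0$ only if $\min(|t|,|s|)\leq2$ on $I$.

\medskip\noindent
{\bf 1st step.} Fix $m\in\Z^2$ and put $n=m-\one$, so that $e^{-\eta\cdot(n-m)}=e^{2t}\leq e^{2L}$. For large $L$ we can expand the two inverses in $\Gamma(G',G)$ into Neumann series. By (\ref{edgebound}), the terms with at least two potentials contribute $O(e^{-2L}\beta_Ie^{2t})$ to the $(n,m)$ entry. Hence
$$
\Gamma(G',G)(n,m)=(K-G'V_2K-KV_1G)(n,m)+O(\beta_I).
$$
We have the identity
$$
K-G'V_2K-KV_1G=(G'-G)-(G'V_1G'-GV_1G)+G'QK .
$$
The two brackets sum to zero along the closed curve $\partial\Sigma_L$. If $I$ is not on the side $t=L$, then $K=0$ or $t\leq2$, so $(G'QK)(n,m)=O(\beta_I)$. Let $\sum'$ denote the sum over the edges of the side $t=L$. Lemma \ref{Stokes} now gives
\begin{equation}\label{side}
\limsup_{R\to\infty}\Big|{\sum}'\,(G'QK)(m-\one,m)\Big|\leq Ce^{-L},\quad m\in\Z^2 .
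\end{equation}

\medskip\noindent
{\bf 2nd step.} Let $v=e_2-e_1$. For any function $f$ on $\Z^2$, the definition of $H_0$ gives
$$
f(\nu+v)+f(\nu)=-4\big((H_0-\lambda)f\big)(\nu+e_2)+4bf(\nu+e_2)-f(\nu+2e_2)-f(\nu+\one).
$$
Take an edge on the side $t=L$ with $K\neq0$. Then $\eta_1,\eta_2\geq L-2$ and $|\eta\cdot v|\leq4$. By (\ref{Geta2}) and (\ref{edgebound}), for $|\nu|\leq2R$,
\begin{align*}
G'(\nu+v)&=-G'(\nu)-4\delta_0(\nu+e_2)+O(e^{-2L}e^{-\eta\cdot\nu}),\\
K(\nu-v)&=-K(\nu)+O(e^{-L}\beta_Ie^{-\eta\cdot\nu}).
\end{align*}
We insert these in
$$
(G'QK)(n+v,m+v)=\sum_{\nu\in\Omega_R}G'(n-\nu+v)\,Q(\nu)\,K(\nu-m-v).
$$
As $n+e_2=m-e_1$, the result is
$$
(G'QK)(n+v,m+v)-(G'QK)(n,m)=4Q(m-e_1)K(-e_1)+O(\beta_I).
$$
This is trivially true also when $K=0$. The side $t=L$ runs from $\eta=(0,2L)$ to $\eta=(2L,0)$. Summing over it and using (\ref{side}) for $m$ and $m+v$, we get
$$
\big|Q(m-e_1)\big(G_{(2L,0)}(-e_1)-G_{(0,2L)}(-e_1)\big)\big|\leq Ce^{-L}.
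$$

\medskip\noindent
{\bf 3rd step.} By (\ref{Geta2}), $G_\eta(-e_1)$ is the mean of $e^{-i\zeta_1}/p(\zeta)$ over $\im\zeta=\eta$. This function is $-4+O(e^{-2L})$ for $\eta=(2L,0)$, and $O(e^{-2L})$ for $\eta=(0,2L)$. Letting $L\to\infty$, we obtain $Q(m-e_1)=0$. Since $m$ is arbitrary, $V_1=V_2$.

\medskip
Together with \S6, this proves Theorem \ref{Main}.

\end{document}
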